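\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}{Observation}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cD}{\overline{\mathcal{D}}}

\title{Multi-Robot Motion Planning for Unlabeled Discs:\\ Optimal Separation, and Polygons with Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of moving $m$ interchangeable unit discs from start positions to target positions in a polygon with $n$ vertices. Suppose that these $2m$ positions are at distance at least $\rho\ge2$ from one another and at least $\omega\ge1$ from the boundary, and that each component of the free space has as many starts as targets. We show that in simple polygons a solution is guaranteed if and only if $\rho+4\omega\ge8$. The same criterion holds in polygons with holes when $\omega\ge1.355$. In particular, discs that may touch each other need clearance exactly $3/2$, where the best previous bound was $2$. With no assumption on the clearance, we show that $\rho=2+2\sqrt3$ guarantees a solution in every polygon with holes, while $\rho=4$ does not. All our motion plans can be computed in polynomial time.
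\end{abstract}

\section{Introduction}

In \emph{multi-robot motion planning}, several robots share a workspace and must reach prescribed positions without hitting the obstacles or each other. In the \emph{unlabeled} version the robots are interchangeable, and it only matters that every target ends up occupied. For unit discs in a polygon with holes, even this version is \textsc{pspace}-hard~\cite{hard}. It is therefore natural to ask how much room at the beginning and the end of the motion makes a solution certain. Two quantities measure this room: the \emph{separation} $\rho$ between any two start or target positions, and their \emph{clearance} $\omega$ from the obstacles. The values $\rho=2$ and $\omega=1$ allow the discs to touch each other and the walls.

\subsection{Related work}

Adler, de Berg, Halperin and Solovey~\cite{abhs} proved that $(\rho,\omega)=(4,1)$ suffices in a simple polygon, provided that each component of the free space has equally many starts and targets. They reduce the problem to moving pebbles on a graph and obtain a plan in $O(n\log n+mn+m^2)$ time. Banyassady et al.~\cite{ban} showed that the constant $4$ is optimal for $\omega=1$. They also showed that the distance between a start and a target can be lowered to $3$, and is irrelevant if the free space is connected. They asked whether conditions of this kind can guarantee a solution in the presence of holes.

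The known answers to that question need extra room near the obstacles. Solovey et al.~\cite{syzh} handle $(\rho,\omega)=(4,\sqrt5)$. Solomon and Halperin~\cite{sh} and Agarwal et al.~\cite{aght} assume that each robot starts and ends inside an obstacle-free disc of radius $2$. The best trade-offs so far are due to Farhana, Filtser and Goldshtein~\cite{ffg}. They handle, among others, the pairs $(3.291,1.354)$, $(8/3,5/3)$ and $(2,2)$, and they also bound the length of the motion. All their pairs satisfy $\rho+2\omega\ge6$. For $\rho=2$ they show that $\omega\ge3/2$ is necessary, which leaves a gap between $3/2$ and $2$.

\subsection{Our contribution}

We determine all pairs $(\rho,\omega)$ that guarantee a solution in simple polygons. They are exactly those with
\[
\rho+4\omega\ge8
\]
(Theorem~\ref{thm:main} and Proposition~\ref{prop:tight}). The theorem of Adler et al.\ is the endpoint $(4,1)$ of this range. The criterion remains exact in polygons with holes as long as
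\[
\omega\ge\omega_0:=(28-6\sqrt3)/13\approx1.3544 .
\]
At $\omega=\omega_0$ this lowers the separation from $3.291$ to about $2.582$. At $\rho=2$ it lowers the clearance from $2$ to the optimal value $3/2$.

We then turn to polygons with holes and no clearance. The theorem of Adler et al.\ fails there: with a single hole, separation $4.1$ is not enough (Proposition~\ref{prop:hole}). However, separation $2+2\sqrt3\approx5.464$ is always enough (Theorem~\ref{thm:holes}). This answers the question of Banyassady et al.\ by a condition on the separation alone. We do not determine the best constant in this case. Our algorithms are also slower than those of~\cite{abhs,ban}, and we do not bound the length of the motion.

Several ingredients come from earlier work. The pebble reduction and the ordering of the components follow~\cite{abhs}. Clearing a path by pushing the other robots radially is taken from~\cite{ffg}, where the constant $\omega_0$ also arises. Arguments in which a robot that blocks a path turns out to be nearer to its end appear in~\cite{tmk,syzh,ffg}. The main new tools are a sharp estimate for paths that pass close to a position (Lemma~\ref{lem:key}), and an invariant that confines any encounter between two robots across a narrow gap (Lemmas~\ref{lem:leash} and~\ref{lem:pinned}).

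\section{Preliminaries}\label{sec:prel}

The workspace $\W$ is a closed polygon with $n$ vertices, possibly with holes, and $\Ob$ is the closure of its complement. We write $|xy|$ for Euclidean distance, and $\D_r(x)$ and $\cD_r(x)$ for open and closed discs. The \emph{clearance} of a point is its distance from $\Ob$. The \emph{free space} $\F$ consists of the points of clearance at least $1$, and $d(x,y)$ is the length of a shortest path in $\F$. We identify a robot with its center. Two robots collide if their distance is less than $2$.

The starts $S$ and the targets $T$ are disjoint sets of $m$ points each. The points of $P=S\cup T$ are called \emph{positions}. An instance is \emph{$(\rho,\omega)$-separated} if all positions have clearance at least $\omega$ and mutual distances at least $\rho$. It is \emph{balanced} if each component $F_i$ of $\F$ contains equally many starts and targets, which is clearly necessary for a solution. We put $P_i=P\cap F_i$. A \emph{solution} is a continuous collision-free motion in $\F$ from $S$ to $T$, in which robots may move simultaneously.

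For our upper bounds we may assume $1\le\omega\le3/2$. Set
\[
c=2-\omega,\qquad r=1+c,\qquad \ell=\sqrt{\omega^2-1},\qquad R=\sqrt{3+c^2}.
\]
Thus $1/2\le c\le1$, and $\rho+4\omega\ge8$ means $\rho\ge4c$. We note that $(4c)^2>r^2+\ell^2$, that $r<R<2$ when $\omega>1$, and that $\omega<\omega_0$ if and only if $\sqrt3+\ell<1+r$.

A path is \emph{taut} if it is continuously differentiable and consists of segments and circular arcs of radius at least $1$. It is \emph{launched} from an end if its first portion of length $\ell$ from that end is straight (all of it, if it is shorter). Paths are parametrized by arc length.

We use shortest paths in $\F$, in the intersection of $\F$ with a closed disc, and in $\F$ minus some discs $\D_r(w)$ with $w\in P$. Such a path consists of arcs around obstacle vertices or removed discs, joined by tangent segments (see~\cite{chew}), so it is taut. It is launched from any end that is a position, because the tangents from a position to these circles have length at least $\ell$.

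If a taut path $\gamma$ has unit normal $\nu$ and curvature $\kappa\in[-1,1]$, its \emph{side points} $\gamma\pm\nu$ have velocities $(1\mp\kappa)\gamma'$. This gives the following.

\begin{observation}\label{obs:side}
While a taut path approaches a fixed point, neither side point recedes from that point. While it recedes, neither side point approaches.
\end{observation}

We also use Stewart's formula: if $Z$ lies on the segment $XY$, then for any point $Q$,
\begin{equation}\label{eq:stewart}
|QX|^2|ZY|+|QY|^2|XZ|=|XY|\bigl(|QZ|^2+|XZ||ZY|\bigr).
\end{equation}

\section{Basic properties of the free space}

A \emph{leash} is a segment of length less than $2$ with both ends in $\F$. A \emph{narrow chord} is a segment of length less than $2$ with both ends in $\Ob$. Every point of either segment is at distance less than $1$ from one of its ends. Hence a leash avoids $\Ob$ and a narrow chord avoids $\F$. A leash is \emph{pinned} if some narrow chord crosses it, and \emph{loose} otherwise.

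If $Z$ lies on a narrow chord $XY$ with midpoint $M$, then~\eqref{eq:stewart} gives, for any point $Q$,
\begin{equation}\label{eq:chord}
|QZ|^2>\min(|QX|,|QY|)^2-1+|ZM|^2 .
\end{equation}

\begin{lemma}\label{lem:leash}
Let a narrow chord with midpoint $M$ cross a leash $xy$.
\begin{itemize}
\item[(a)] The chord keeps crossing the leash when the leash is moved continuously.
\item[(b)] Both $x$ and $y$ lie in $\D_2(M)$.
\item[(c)] If $\W$ is simple, the chord contains a narrow chord that cuts $\W$ into two parts, one containing $x$ and the other $y$.
\end{itemize}
\end{lemma}
\begin{proof}
Two segments can stop crossing only when an end of one lies on the other. This never happens here, which proves (a). Let $Z$ be the crossing point. By~\eqref{eq:chord} we have $|ZM|<|yZ|$, so $|xM|<|xZ|+|Zy|<2$, and likewise for $y$. For (c), take the maximal subsegment through $Z$ whose relative interior avoids $\Ob$. It cuts $\W$ in two, and the leash crosses it exactly once.
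\end{proof}

\subsection{Loose leashes}

The next lemma is a local version of~\cite[Lemma~2]{abhs} that allows holes.

\begin{lemma}\label{lem:loose}
The ends of a loose leash $xy$ are connected in $\F\cap\Delta$, where $\Delta$ is the closed disc with diameter $xy$.
\end{lemma}
\begin{proof}
Otherwise some path in $\Delta\setminus\F$ joins the two open semicircles between $x$ and $y$. Subdivide it at points $z_0,\dots,z_k$ so that the $i$th piece lies in $\D_1(o_i)$ for some $o_i\in\Ob$. The segments $o_io_{i+1}$ are narrow chords, and the polygonal path $z_0o_1\cdots o_kz_k$ is homotopic to the original path in the complement of $\F$. The original path passes between $x$ and $y$, so the polygonal path meets the segment $xy$.

Since $xy$ is loose, it must be $z_0o_1$ or $o_kz_k$ that crosses it. Write this segment as $zo$. Then $xzyo$ is a convex quadrilateral, and $|oz|<1\le|ox|,|oy|$. Therefore
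\[
\angle xzy=\angle ozx+\angle ozy>\angle oxz+\angle oyz>\angle yxz+\angle xyz .
\]
But both ends of this chain equal $\pi/2$.
\end{proof}

In a simple polygon, then, a leash is loose if and only if its ends lie in the same component of $\F$.

The \emph{model path} runs straight for length $\ell$ and then turns along a unit circle, whose center is at distance $\omega$ from the start. For $0\le x\le\omega+1$, let $G(x)$ be the length after which it first reaches distance $x$ from its start. The following variant of Schur's comparison theorem~\cite{schur} says that no launched taut path gets away more slowly.

\begin{lemma}\label{lem:escape}
Let $\sigma$ be a taut path that is launched from $u$ and stays in $\D_{\omega+1}(u)$. Then $G(|u\sigma(s)|)$ increases at rate at least $1$. For $s\ge\ell$, both side points are at distance at least $\omega$ from $u$.
\end{lemma}
\begin{proof}
The claim is clear for $s\le\ell$. Let $x=|u\sigma(s)|$ and let $\psi$ be the angle between $\sigma'$ and $\sigma-u$, so that $x'=\cos\psi$. The nearer side point has squared distance $x^2+1-2x|\sin\psi|$ from $u$. This equals $\omega^2$ at $s=\ell$, and by Observation~\ref{obs:side} it does not decrease while $x'\ge0$. As long as it is at least $\omega^2$, we have
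\[
|\sin\psi|\le(x^2-\ell^2)/(2x)<1 .
\]
So $x'$ never vanishes, and this inequality persists. The model path satisfies it with equality, which gives the bound on the rate.
\end{proof}

Applying this to a shortest path in $\F\cap\Delta$ yields the following.

\begin{corollary}\label{cor:loose}
If $u$ is a position and $uq$ is a loose leash, then $\F\cap\cD_{|uq|}(u)$ contains a taut path to $q$, launched from $u$, of length at most $G(|uq|)$.
\end{corollary}

\subsection{Pinned leashes}

A taut path cannot go deep into a narrow gap. We now make this precise.

\begin{lemma}\label{lem:lens}
Let $\gamma:[-\pi/3,\pi/3]\to\F$ be taut, with $\gamma(0)=(0,0)$ and $\gamma'(0)=(1,0)$. Then every $X=(x,y)\in\Ob$ satisfies $|X|^2+2|y|\ge3$.
\end{lemma}
\begin{proof}
If not, both side points of $\gamma(0)$ lie in $\D_2(X)$. By symmetry assume $x\ge0$. Let $f(s)$ and $y(s)$ be the coordinates of $X-\gamma(s)$ along $\gamma'$ and $\nu$, and let $\mu=f^2+y^2\ge1$. While both side points lie in $\D_2(X)$ we have $2|y|<3-\mu$, and hence
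\[
4f^2>(\mu-1)(9-\mu)\ge0 .
\]
So $f$ stays positive, and by Observation~\ref{obs:side} the side points stay in $\D_2(X)$. Thus $\mu'=-2f<-\sqrt{(\mu-1)(9-\mu)}$ on all of $[0,\pi/3]$. Writing $\mu=5-4\cos\varphi$ with $0\le\varphi<\pi/3$, we get $\varphi'<-1$. This is impossible on an interval of length $\pi/3$.
\end{proof}

\begin{lemma}\label{lem:pinned}
Let $\gamma$ be a taut path in $\F$ that extends at least $\pi/3$ on both sides of a point $p$. Let $w$ have clearance at least $\omega$. Suppose that $wp$ is perpendicular to $\gamma$, is shorter than $r$, and is crossed by a narrow chord with midpoint $M$. Then $\omega<\omega_0$ and $|wM|^2<4c-1$.
\end{lemma}
\begin{proof}
Use the coordinates of Lemma~\ref{lem:lens}, with $p$ at the origin and $w$ on the positive $y$-axis. Let the chord have ends $X=(x,y)$ and $Y=(x',y')$. Then $xx'\le0$, and we may assume $y'\ge0$.

We claim that $y\ge0$ too. Otherwise $|XY|^2\ge|X|^2+|Y|^2+2|y||y'|$. If $|y|,|y'|\le1$, then by Lemma~\ref{lem:lens} this is at least $4+2(1-|y|)(1-|y'|)\ge4$. If, say, $|y|>1$, it is at least $1+|Y|^2+2|y'|\ge4$. Both cases contradict $|XY|<2$.

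By Lemma~\ref{lem:lens}, $X$ and $Y$ are therefore at distance at least $2$ from $A=(0,-1)$. Let $Z$ be the crossing point, and put $\alpha=|AZ|$, $\beta=|Zw|$, $\zeta=|ZM|$ and $D=\alpha+\beta<1+r=2+c$. From~\eqref{eq:chord},
\[
\alpha^2>3+\zeta^2,\qquad\beta^2>\ell^2+\zeta^2,\qquad|AM|^2>3 .
\]
In particular $\sqrt3+\ell<1+r$, that is, $\omega<\omega_0$.

By~\eqref{eq:stewart} we have $\alpha|wM|^2+\beta|AM|^2=D(\zeta^2+\alpha\beta)$. Substituting the two upper bounds on $\zeta^2$ gives, with $t=\beta/\alpha$,
\[
|wM|^2<D^2-3-6t\qquad\text{and}\qquad|wM|^2<t(D^2-3)-\ell^2 .
\]
If $t\ge1/2$, the first bound is less than $c^2+4c-2$. If $t<1/2$, the second is less than $(-c^2+12c-5)/2$. Both values are at most $4c-1$, since $c\le1$.
\end{proof}

\subsection{Paths that pass close to a position}

From here to the end of Section~\ref{sec:combine} we assume $\omega>1$ and $\rho=4c$. The next lemma is where the relation $\rho+4\omega=8$ is used sharply.

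\begin{lemma}\label{lem:key}
Let $\sigma$ be a taut path from $u$ to $q$, launched from $u$. Let $w$ satisfy $|wu|\ge\rho$ and $|wq|\ge R$. Let $p$ be a point of $\sigma$ closest to $w$, and suppose that $|wp|<r$. Then
\begin{itemize}
\item[(a)] the part of $\sigma$ from $u$ to $p$ is longer than $\pi/3$;
\item[(b)] $\sigma$ is not contained in $\cD_R(u)$;
\item[(c)] if $c\le3/4$, then $\sigma$ is longer than $G(R)$.
\end{itemize}
\end{lemma}
\begin{proof}
We compare $\sigma$ with an extremal configuration. Put
\[
A=(-1,0),\quad o=(0,0),\quad u^*=(-2c,h),\quad w^*=(2c,h),\quad h=\sqrt{3-3c^2}.
\]
Then $|u^*A|=\omega$, $|w^*A|=1+r$, $|u^*w^*|=\rho$ and $|u^*o|=|w^*o|=R$. The model path that starts at $u^*$ and turns clockwise around $A$ reaches $o$ after length $G(R)$. On the way it crosses the segment $Aw^*$ at a point $p^*$ with $|p^*w^*|=r$. Let $a$ and $b$ be its lengths before and after $p^*$, so that $a+b=G(R)$. We have
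\[
\cos b=\frac{1+2c}{2+c},\qquad
\theta:=a-\ell=\arccos\frac{4-7c^2}{4-c^2}-\arccos\frac1\omega .
\]
Here $0<b<\pi/3$, and $\theta>0$ because $7c^2+c>2$. If $c\le3/4$, then $\theta\le\pi/2-\arccos(4/5)<\pi/3$. By~\eqref{eq:stewart},
\begin{equation}\label{eq:up}
|u^*p^*|^2=\frac{\rho^2+r\omega^2}{1+r}-r=\frac{c^3+12c^2-3c+2}{2+c}>1.1>\Bigl(\frac\pi3\Bigr)^2 .
\end{equation}

The point $p$ is interior to $\sigma$. Choose new coordinates in which $p$ is the origin, the tangent at $p$ is horizontal, and $w=(0,\delta)$ with $0\le\delta<r$.

We first bound how fast a path can leave $w$. Fix $s_0\ge\theta_0$ with $0<\theta_0\le\pi/3$. Consider a path of length at most $s_0$ that leaves $p$ horizontally, and whose direction after length $s$ differs from the initial one by at most $\min(s,\theta_0)$. Let $z=(z_1,z_2)$ be its end. Let $z^*$ be the end of the path that turns downward along a unit circle for length $\theta_0$ and then runs straight for length $s_0-\theta_0$. We claim that
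\begin{equation}\label{eq:far}
|zw|<|z^*-(0,r)| .
\end{equation}
Indeed, let $\eta\in[0,\pi/2]$ be the direction of the vector $(|z_1|,|z_2|+r)$. This vector is longer than $z-w$, so
\[
|zw|<|z_1|\cos\eta+(|z_2|+r)\sin\eta\le
\Psi(\eta):=r\sin\eta+\int_0^{s_0}\cos\bigl(\max\{0,\eta-\min(s,\theta_0)\}\bigr)\,ds .
\]
For $\eta\le\theta_0$ we have $\Psi(\eta)=(1+r)\sin\eta+s_0-\eta$, which is increasing in $\eta$. For $\eta\ge\theta_0$, $\Psi(\eta)$ is the scalar product of $z^*-(0,r)$ with the unit vector $(\cos\eta,-\sin\eta)$. This proves~\eqref{eq:far}.

For $s_0=\theta_0=b$, the right side of~\eqref{eq:far} is $|ow^*|=R$. Hence the part of $\sigma$ from $p$ to $q$ is longer than $b$. Now let $c\le3/4$, and take $s_0=a$ and $\theta_0=\theta$, for which the right side is $|u^*w^*|=\rho$. If the part of $\sigma$ from $p$ back to $u$ had length at most $a$, it would be straight after length $\theta$, and~\eqref{eq:far} would give $|uw|<\rho$. So this part is longer than $a$, and (c) follows.

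If (a) or (b) fails, then Lemma~\ref{lem:escape} applies to the part from $u$ to $p$. This part is longer than $\ell$, since $\rho^2>r^2+\ell^2$. Hence $u$ is at distance at least $\omega$ from the side point $(0,-1)$. By~\eqref{eq:stewart},
\[
|up|^2\ge\frac{\rho^2+\delta\omega^2}{1+\delta}-\delta>|u^*p^*|^2,
\]
because the middle expression decreases in $\delta$. Together with~\eqref{eq:up} this proves (a). If (b) failed, Lemma~\ref{lem:escape} would give $G(|uq|)>G(|up|)+b>a+b=G(R)$, although $|uq|\le R$.
\end{proof}

\section{Algorithm for a single component}

\subsection{The motion graph}

A path in $\F$ between two positions is \emph{clear} if it is taut, it is launched from both ends, and every leash shorter than $r$ from a third position to the path is pinned. The \emph{motion graph} of $F_i$ has vertex set $P_i$, and two positions are adjacent if a clear path joins them. We show that this graph is connected, by two arguments that cover different values of $\omega$.

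\begin{lemma}\label{lem:mst}
Let $\omega\ge5/4$, and let $uv$ be an edge of a minimum spanning tree of $P_i$ with respect to $d$. Then a shortest path $\gamma$ from $u$ to $v$ is clear.
\end{lemma}
\begin{proof}
Suppose that a loose leash shorter than $r$ joins a third position $w$ to $\gamma$. Slide its end along $\gamma$ towards $v$ until it first reaches a point $q$ with $|wq|=R$. By Lemma~\ref{lem:leash}(a) the leash is still loose, so $d(w,q)\le G(R)$ by Corollary~\ref{cor:loose}. By Lemma~\ref{lem:key}(c), the part of $\gamma$ from $u$ to $q$ is longer than $G(R)$. Hence $d(w,v)<d(u,v)$, and by symmetry $d(u,w)<d(u,v)$. Replacing $uv$ by one of $uw$ and $wv$ gives a lighter spanning tree, a contradiction.
\end{proof}

\begin{lemma}\label{lem:small}
If $\W$ is simple and $1<\omega<5/4$, then the motion graph of $F_i$ is connected.
\end{lemma}
\begin{proof}
Partition $P_i$ into nonempty sets $U$ and $V$. We find $u\in U$ and $v\in V$ that are joined in $F_i$ by a path avoiding $\D_r(w)$ for all $w\in P_i\setminus\{u,v\}$. A shortest such path is clear, because leashes between different components are pinned.

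We need two facts. First, let $u\in P_i$ and $q\in F_i\cap\cD_R(u)$. The leash $uq$ is loose, so Corollary~\ref{cor:loose} gives a path from $u$ to $q$ within $\cD_R(u)$. By Lemma~\ref{lem:key}(b), this path avoids $\D_r(w)$ for every position $w\ne u$ with $|wq|\ge R$. Second, no point is within distance $R$ of four positions. Two of them would be at distance at most $\sqrt2R$, and $\sqrt2R<4c$ because $c>3/4$.

Take any path in $F_i$ from $U$ to $V$, and let $q$ be its last point within distance $R$ of $U$. Then $|uq|=R$ for some $u\in U$, and no point of $U$ is closer to $q$. By the second fact, $\D_R(q)$ contains at most two points of $V$.

If it contains none, continue along the path to the first point $q'$ at distance $R$ from some $v\in V$. The part from $q$ to $q'$ keeps distance at least $R$ from all of $P_i$. The first fact joins $u$ to $q$ and $v$ to $q'$.

If it contains exactly one point $v\in V$, the first fact joins both $u$ and $v$ to $q$.

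If it contains two points $v,v'\in V$, walk from $q$ towards $u$ within $F_i\cap\cD_R(u)$ until the distance to one of them, say $v'$, reaches $R$. At this point $u$, $v$ and $v'$ are all within distance $R$, so all other positions are farther away. The first fact joins both $u$ and $v$ to this point.
\end{proof}

\subsection{From pebbles to robots}

We use the following result on pebbles (\cite{korn}; see \cite[Lemma~6]{abhs}). Suppose that the vertices of a tree are partitioned into $k$ starts and $k$ targets, with a pebble on each start. Then the pebbles can be brought to the targets by $O(k^2)$ moves, each of which takes one pebble to an adjacent vacant vertex. The moves can be found in $O(k^2)$ time. To carry out a move we use the radial push of~\cite{ffg}.

\begin{lemma}\label{lem:push}
Suppose that all robots are at positions. Let $\gamma$ be a path in $\F$ from an occupied position $u$ to a vacant position $v$ that avoids $\D_r(w)$ for every occupied $w\ne u$. Then the robot at $u$ can be moved to $v$, with all other robots ending where they began.
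\end{lemma}
\begin{proof}
When the moving robot is at $z$, place the robot from $w$ at
\begin{equation}\label{eq:push}
w+\lambda\,\frac{w-z}{|wz|},\qquad0\le\lambda\le\omega-1 .
\end{equation}
This point is free. Raise $\lambda$ from $0$ to $\omega-1$ while $z=u$, then move $z$ along $\gamma$, and then lower $\lambda$ to $0$. Along $\gamma$, every other robot is at distance at least $r+\omega-1=2$ from $z$. In the first and last stages this distance is at least $\rho$.

Two points at distances $s$ and $t$ from $z$ that subtend an angle $\varphi$ have squared distance $(s-t)^2+2st(1-\cos\varphi)$. Adding $\lambda$ to both $s$ and $t$ does not decrease this quantity, so the pushed robots do not collide with each other.
\end{proof}

\section{Combining single-component plans}\label{sec:combine}

Assume that $\omega\ge\omega_0$ or that $\W$ is simple. By Lemmas~\ref{lem:mst} and~\ref{lem:small}, we can fix a spanning tree of clear paths in each component. Suppose that one of these paths enters $\D_r(w)$ for a third position $w$, and let $p$ be its point closest to $w$. We call the leash $wp$ a \emph{bridge} of $w$.

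A bridge is pinned and perpendicular to the path. By Lemma~\ref{lem:key}(a), applied from both ends, the path extends at least $\pi/3$ on both sides of $p$. So Lemma~\ref{lem:pinned} applies, and since $4c-1\le4c^2$ we obtain the following.

\begin{observation}\label{obs:bridge}
If $\omega\ge\omega_0$, there are no bridges. In any case, if a narrow chord crosses a bridge of $w$, then its midpoint is at distance less than $\rho/2$ from $w$.
\end{observation}

Now let $\W$ be simple, so that each bridge joins two different components. We define a directed graph on the components. For a bridge from $w\in F_i$ to a path in $F_j$, we add the edge $(F_i,F_j)$ if $w$ is a start, and the edge $(F_j,F_i)$ if $w$ is a target.

\begin{lemma}\label{lem:acyclic}
This directed graph is acyclic.
\end{lemma}
\begin{proof}
Consider a simple directed cycle. Its edges come from bridges of distinct positions, since a start creates only edges leaving its component and a target only edges entering it. Apply Lemma~\ref{lem:leash}(c) to one of these bridges. We get a narrow chord that cuts $\W$ into two parts, with the ends of the bridge in different parts. Each component of $\F$ lies in one part, so a second bridge of the cycle also crosses the chord. By Observation~\ref{obs:bridge}, two distinct positions are then at distance less than $\rho$, a contradiction.
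\end{proof}

We solve the pebble problems one component at a time. If $\omega\ge\omega_0$ the order is arbitrary, and otherwise we use a topological order of the graph. When a component is processed, every start with a bridge to it has been vacated, and every target with a bridge to it is still vacant. Hence Lemma~\ref{lem:push} applies to every move. Together with the case $\omega=1$, which is the theorem of Adler et al.~\cite{abhs}, this gives our first main result.

\begin{theorem}\label{thm:main}
Let $\rho\ge2$, $\omega\ge1$ and $\rho+4\omega\ge8$. If $\W$ is a simple polygon, or if $\W$ is a polygon with holes and $\omega\ge(28-6\sqrt3)/13$, then every balanced $(\rho,\omega)$-separated instance in $\W$ has a solution.
\end{theorem}

\section{Polygons with holes and no clearance}

In this section $\omega=1$ and $\rho\ge2+2\sqrt3$. Thus $c=1$, $r=2$, and $G(x)=2\arcsin(x/2)$. A robot may now block a path from the other side of a narrow gap, even within one component, and no ordering of the components helps. Instead we let the blocking robot step aside along a route of its own.

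\begin{lemma}\label{lem:mst2}
A shortest path that realizes an edge $uv$ of a minimum spanning tree of $P_i$ with respect to $d$ is clear.
\end{lemma}
\begin{proof}
Suppose that a loose leash joins a third position $w$ to a point $p$ of the path. Corollary~\ref{cor:loose} gives $d(w,p)<\pi$, whereas $|up|$ and $|pv|$ exceed $\rho-2>\pi$. Hence $d(w,v)<d(u,v)$ and $d(u,w)<d(u,v)$, which is impossible as in Lemma~\ref{lem:mst}.
\end{proof}

\begin{lemma}\label{lem:dodge}
In a balanced instance, suppose that all robots are at positions. Let $\gamma:[0,L]\to\F$ be a clear path from an occupied position $u$ to a vacant position $v$. Then the robot at $u$ can be moved to $v$, with all other robots ending where they began.
\end{lemma}
\begin{proof}
For each occupied $w\ne u$, let $\tau:[0,L']\to\F$ be a shortest path from $w$ to another position in its component. Such a position exists because the instance is balanced. In the rectangle $[0,L]\times[0,L']$, consider the relatively open set of pairs $(t,s)$ with $|\gamma(t)\tau(s)|<2$. Let $K$ be a component of this set that meets the bottom side $s=0$. We claim that
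\begin{equation}\label{eq:local}
\gamma(t),\tau(s)\in\D_{2\sqrt3}(w)\qquad\text{for all }(t,s)\in K .
\end{equation}

Each pair in $K$ is a leash, and those with $s=0$ are pinned because $\gamma$ is clear. By Lemma~\ref{lem:leash}(a), a single narrow chord crosses all the leashes in $K$. Let $M$ be its midpoint. By Lemma~\ref{lem:leash}(b), all their ends lie in $\D_2(M)\subset\D_4(w)$. Since $\rho-4>\pi/3$, the set $K$ stays more than $\pi/3$ away from the left, right and top sides of the rectangle.

Take $(t,s)\in K$, and vary $t$ within $K$ until the length of the leash is locally minimal. The leash is then perpendicular to $\gamma$, so Lemma~\ref{lem:pinned} gives $|\tau(s)M|<\sqrt3$. In particular $|wM|<\sqrt3$, and so $|\tau(s)w|<2\sqrt3$.

Next return to $(t,s)$, and vary $s$ within $K$ until it reaches a local minimum $s^*$. If $s^*\ge\pi/3$, then Lemma~\ref{lem:pinned} applied to $\tau$ gives $|\gamma(t)M|<\sqrt3$. Otherwise $|\gamma(t)w|<2+\pi/3<2\sqrt3$. This proves~\eqref{eq:local}.

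Let $I_K=[t_1,t_2]$ be the smallest closed interval containing all $t$ with $(t,0)\in K$. Let $C$ be the component of the complement of $K$ in the rectangle that contains the left, right and top sides. Both $C$ and its complement are connected. As the rectangle is unicoherent, the relative boundary of $C$ is connected. This boundary lies in the relative boundary of $K$ and contains $(t_1,0)$ and $(t_2,0)$. It is semialgebraic after a rational reparametrization of the arcs of $\gamma$ and $\tau$, so it contains a path between these two points.

Move the two robots along this path. They stay at distance exactly $2$ from each other. By~\eqref{eq:local} they stay at distance at least $\rho-2\sqrt3\ge2$ from all other positions. In the end the first robot has advanced from $\gamma(t_1)$ to $\gamma(t_2)$, and the second is back at $w$.

Any two intervals $I_K$ and $I_{K'}$ are nested or have disjoint interiors. If they belong to the same $w$, this holds because $K$ and $K'$ are disjoint connected open subsets of the rectangle. Suppose they belong to different positions $w$ and $w'$. Then $\gamma$ avoids $\D_2(w')$ throughout $I_K$ by~\eqref{eq:local}, while it lies in $\D_2(w')$ just inside both ends of $I_{K'}$. The same holds with the roles exchanged, so the interiors are disjoint.

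We cross each maximal interval by the joint motion above. Between these intervals $\gamma$ keeps distance at least $2$ from all other robots, and the robot from $u$ moves alone.
\end{proof}

Solving the pebble problem on each minimum spanning tree, in any order, gives our second main result.

\begin{theorem}\label{thm:holes}
In any polygon with holes, a balanced instance whose positions are at mutual distance at least $2+2\sqrt3$ has a solution.
\end{theorem}

\section{Algorithmic details}

We use the real RAM with arc lengths, as is usual for shortest paths of discs. Let $N=m+n$. Removing $\D_r(w)$ from $\F$ amounts to adding the obstacle $\D_c(w)$. These obstacles are disjoint from each other and from $\Ob$. Hence each of our domains is bounded by $O(N)$ segments and arcs~\cite{klps}, and its shortest paths have $O(N)$ pieces. Shortest paths from one point to all positions can be found in $O(N^2\log N)$ time in the graph of free common tangents~\cite{chew,pv}.

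The minimum spanning trees require $2m$ such computations. In the setting of Lemma~\ref{lem:small} we grow the tree one edge at a time, with $U$ the set of positions reached so far. The proof finds each edge using $O(1)$ shortest paths and their intersections with $O(m)$ circles. All bridges can be found in $O(m^2N)$ time. The plan is a list of $O(m^2)$ moves along the stored tree paths, with the other robots placed by~\eqref{eq:push}.

In Lemma~\ref{lem:dodge}, each rectangle splits into $O(n^2)$ cells, one for each pair of pieces of $\gamma$ and $\tau$. In each cell the boundary of $K$ is algebraic of bounded degree, so it can be traced in polynomial time.

\begin{theorem}
A plan as in Theorem~\ref{thm:main} can be computed in $O\bigl(m(m+n)^2\log(m+n)\bigr)$ time. A plan as in Theorem~\ref{thm:holes} can be computed in time polynomial in $m$ and $n$.
\end{theorem}

\section{Separation and solvability}

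We first show that the inequality in Theorem~\ref{thm:main} is optimal everywhere. The cases $\omega=1$ and $\rho=2$ are due to~\cite{ban} and~\cite{ffg}, respectively. The construction, two robots above a corridor, goes back to~\cite{abhs}.

\begin{proposition}\label{prop:tight}
If $\omega\ge1$ and $2\le\rho<8-4\omega$, then some balanced $(\rho,\omega)$-separated instance with two robots in a simple polygon has no solution.
\end{proposition}
\begin{proof}
Let $A=(-1,0)$ and $B=(1,0)$. Let $s_1=(-\rho/2,h)$ and $s_2=(\rho/2,h)$, where $h=\sqrt{\omega^2-(\rho/2-1)^2}>0$. Then
\[
|s_1A|=|s_2B|=\omega,\qquad|s_1B|=|s_2A|=\sqrt{\omega^2+2\rho}<4-\omega .
\]
Consider the route that goes from $s_2$ straight towards $B$ until it is at distance $1$, then counterclockwise around $B$ to the origin, and then down to $(0,-1)$. Take its mirror image for $s_1$. Both routes lie in $\D_3(A)\cap\D_3(B)$. Hence some convex polygon $Q\subset\D_4(A)\cap\D_4(B)$ contains their closed unit neighborhoods and the discs $\cD_\omega(s_i)$.

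Remove from $Q$ two wedges with apexes $A$ and $B$ that open downward and border the strip $|x|\le1$ from outside. Make them so thin that the routes stay free and the starts keep clearance $\omega$. Extend the strip downward as a long corridor, ending in a large room that holds the two targets. This is a simple polygon, and all four positions lie in one component.

As long as the robots $z_1$ and $z_2$ are on or above the $x$-axis, their discs lie in $Q$, so $z_1,z_2\in\D_3(A)\cap\D_3(B)$. Initially the segments $Az_2$ and $Bz_1$ cross. An end of one can never lie on the other: $z_1\in Az_2$ would give $|Az_2|\ge1+2$, $A\in Bz_1$ would give $|Bz_1|\ge2+1$, and the other cases are symmetric. So the segments keep crossing at interior points, and neither robot ever reaches the $x$-axis.
\end{proof}

The next example shows that Theorem~\ref{thm:main} does not extend to all polygons with holes. Three robots around a small hole block each other in a cycle.

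\begin{proposition}\label{prop:hole}
Some balanced $(4.1,1)$-separated instance with three robots in a polygon with one hole has no solution.
\end{proposition}
\begin{proof}
We first describe an idealized instance. Let $e(\varphi)$ be the unit vector at angle $\varphi$. For $k$ modulo $6$, put
\[
V_k=2e(k\cdot60^\circ),\qquad a_k=V_k/2,\qquad b_k=(V_k+V_{k+1})/2 .
\]
Define three \emph{pockets}, beginning at $b_4$, $b_2$ and $b_0$:
\begin{align*}
\Pi_1&=\{V_5+e(\varphi):180^\circ\le\varphi\le235^\circ\},\\
\Pi_2&=\{b_2+t\,e(150^\circ):0\le t\le1/3\},\\
\Pi_3&=\{b_0+t\,e(30^\circ):0\le t\le1\}.
\end{align*}
Robot $i$ starts at the far end $s_i$ of $\Pi_i$. The points $s_1\approx(0.43,-2.55)$, $s_2\approx(-1.79,1.03)$ and $s_3\approx(2.37,1.37)$ are more than $4.1$ apart. Two \emph{exits}, segments of length $20$, lead radially outward from $b_3$ and $b_5$. We put one target at the end of the first exit, and two targets at distances $15$ and $20$ along the second.

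Let $\W_0$ be the union of $\cD_2(0)$ and the closed unit neighborhoods of the pockets and exits, with the origin as a point obstacle. All the $V_k$ lie on its boundary. Its free space consists of the pockets, the exits and six cells $\Phi_k$. The cell $\Phi_1$ is the arc of the unit circle from $a_1$ to $a_2$. For $k\ne1$, the cell $\Phi_k$ is the triangle $0V_kV_{k+1}$ minus the open unit discs at its corners, and it lies in the triangle $a_ka_{k+1}b_k$. The cells $\Phi_{k-1}$ and $\Phi_k$ meet only at $a_k$.

Confine robot $1$ to $\Pi_1\cup\Phi_4\cup\Phi_3$, and confine robots $2$ and $3$ to the other pockets and cells. We claim that no robot can reach $b_3$ or $b_5$. Otherwise there is a first moment at which the robots $z_1,z_2,z_3$ satisfy $|z_1V_0|=3$, $z_3=b_5$ or $z_2=a_1$. We consider the motion up to this moment and exclude the three cases in turn.

Suppose that $|z_1V_0|=3$. Since $\Pi_1\cup\Phi_4\subset\D_3(V_0)$, robot $1$ is in $\Phi_3$. The part of the circle $\partial\D_3(V_0)$ in $\Phi_3$ lies in the box $[-1,-0.9]\times[-0.74,0]$. When robot $1$ last passed $a_4$, robot $2$ was in $\Pi_2$, because $\Phi_1\cup\Phi_2$ lies in $\D_2(a_4)$ except for $a_1$ and $b_2$. Since then robot $2$ has not been in $\Phi_2$, because the only pairs in $\Phi_3\times\Phi_2$ at distance at least $2$ are $(a_4,b_2)$ and $(b_3,a_2)$. So robot $2$ is still in $\Pi_2$. But every point of $\Pi_2$ is at distance less than $2$ from every point of the box.

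Suppose that $z_3=b_5$. We now know that $|z_1V_0|<3$ throughout, so $z_3$ never lies on the segment $V_0z_1$. Seen from $V_0$, robot $1$ always has polar angle in $[180^\circ,240^\circ)$, and this segment passes all the way through the triangle $0V_5V_0$. Robot $3$ last entered $\Phi_5$ at $a_0$, with polar angle $180^\circ$, so its angle has stayed below that of robot $1$ ever since. But $b_5$ has polar angle $240^\circ$.

Suppose that $z_2=a_1$. The set $\Pi_3\cup\Phi_0\cup\Phi_5$ lies in $\D_2(a_1)$ except for $b_5$, so robot $3$ has crossed $a_1$ into $\Phi_1$. When it last did so, robot $2$ was in $\Pi_2$. The only pair in $(\Phi_1\cup\Phi_2)\times\Phi_2$ at distance at least $2$ is $(a_1,b_2)$, and robot $3$ cannot reach $b_2$ while robot $2$ is in $\Pi_2$. So robot $2$ has not left $\Pi_2$. This contradiction proves the claim.

To obtain a polygon $\W_\varepsilon$, scale $\W_0$ and the positions by $1+\varepsilon$. Replace each curved wall by a circumscribed polygonal chain with the same ends, within distance $\varepsilon$ of the wall. Cut out the triangle with vertices $0$, $3\varepsilon a_3$ and $3\varepsilon a_5$ as the hole. The hole is at distance $2-\varepsilon$ from the scaled points $V_3$ and $V_5$, so two narrow chords enforce the confinement assumed above.

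The hole is at distance more than $2$ from the other four scaled points $V_k$. Hence robot $1$, if alone, can go around $V_4$ to the first exit, and robot $3$ can go around $V_0$ to the second. Robot $2$ can go around $V_2$, follow the circle of radius $1+2\varepsilon$ about the origin, go around $V_1$, and continue like robot $3$. So the instance is balanced.

Suppose that it is solvable for arbitrarily small $\varepsilon$. Stop each solution when a robot first reaches the entrance of an exit, and take a Hausdorff limit of these motions as $\varepsilon\to0$. The limit is a connected set of confined collision-free placements in $\W_0$. It contains the initial placement and a placement with a robot at $b_3$ or $b_5$. The set of all confined collision-free placements is semialgebraic, so its components are path-connected. This contradicts the claim.
\end{proof}

\section{Open problems and future work}

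The guarantee of a solution is now characterized by $\rho+4\omega\ge8$ in simple polygons, and in polygons with holes when $\omega\ge\omega_0$. For holes and smaller clearance the exact threshold remains open. At $\omega=1$ it lies between $4.1$ and $2+2\sqrt3$.

We have required the same distance between a start and a target as between two starts. For $\omega=1$ this requirement can be weakened~\cite{ban}, and we do not know how far it can be weakened for $\omega>1$. In particular, does clearance $3/2$ still suffice when start discs may overlap target discs?

It would also be interesting to combine the optimal trade-off with the running time of~\cite{abhs} or with the length guarantees of~\cite{syzh,ffg}. Finally, the complexity of deciding solvability in a simple polygon below the threshold is open; see~\cite{geo}.

\end{document}
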